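# A short proof of the existence of multiple vortex rings for the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ao, Huang, Liu and Wei showed that every symmetric, nondegenerate solution of a certain balancing system produces slow travelling waves of the three-dimensional Gross–Pitaevskii equation with a cluster of vortex rings. We give a short, self-contained proof. It takes place in one unweighted Hilbert space. The linear theory reduces to a pointwise inequality outside the vortex cores and two scalar inequalities on a disc of radius 2.

## 1. The theorem and what is new

For small $\varepsilon>0$ put $L=|\ln\varepsilon|$ and $c=\varepsilon L$. The travelling wave equation is
$$\mathcal E(u):=\Delta u+ic\,\partial_{y_3}u+(1-|u|^2)u=0,\qquad u:\mathbb R^3\to\mathbb C. \tag{1}$$
We regard an axisymmetric function as a function of $x=x_1+ix_2$, where $x_1=\sqrt{y_1^2+y_2^2}$ and $x_2=y_3$.

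Let $m>n\ge0$ and $N=m+n$. Put $\tau_j=1$ for $j\le m$ and $\tau_j=-1$ for $m<j\le N$. For distinct points $q_1,\dots,q_N\in\mathbb C$ define
$$F_j(q)=\sum_{k\ne j}\frac{\tau_k}{q_j-q_k}.$$
The balancing system is
$$F_j(q)=-n\quad(j\le m),\qquad F_j(q)=-m\quad(j>m). \tag{2}$$

**Theorem.** *Let $q^0=(\mathbf a_1,\dots,\mathbf a_m,\mathbf b_1,\dots,\mathbf b_n)$ be a solution of (2) with distinct entries. Assume that the sets $\{\mathbf a_j\}$ and $\{\mathbf b_j\}$ are both invariant under complex conjugation, and that $\ker dF(q^0)$ is one-dimensional, hence spanned by $(1,\dots,1)$.*

*Then, for all small $\varepsilon$, equation (1) has a smooth axisymmetric solution of finite energy that tends to $1$ at infinity. Its zero set consists of exactly $N$ circles $\{x=z_j\}$, and its degree at $z_j$ in the $x$-plane is $\tau_j$. For some real $R=R(\varepsilon)$,*
$$\varepsilon R=\frac N{m-n}+O\Big(\frac{\ln L}L\Big),\qquad \frac{\varepsilon L}{N}\,(z_j-R)=q_j^0+O\Big(\frac{\ln L}L\Big).$$

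Thus there are $m$ positive and $n$ negative rings, with radii of order $\varepsilon^{-1}$ and mutual distances of order $\varepsilon^{-1}/L$. This is the main result, Theorem 1.2, of Ao–Huang–Liu–Wei [1], with explicit constants and a rate.

Two comments on the constants are needed. First, the fixed dilation by $N$ is left implicit in the statement in [1]: in §5.2 there, the balancing system is derived with right-hand sides of modulus $n/N$ and $m/N$, and is then rescaled to (2). Second, the limit of $\varepsilon R$ used in that section is twice ours, but it is not part of their theorem. For $N=1$ our value gives the classical law $c\sim(\ln R)/R$ of [13].

### Previous work

Single rings were computed by Jones and Roberts [13] and constructed variationally in [2, 4]. Planar waves with many vortices were constructed by Liu and Wei [14].

The only earlier proof of the theorem that I know is the one in [1]. It is a Lyapunov–Schmidt reduction in the framework of [7]. It uses norms combining $W^{2,9}$ or $L^9$ bounds with weighted Hölder bounds, and it describes the ring through elliptic integrals. Its central linear estimate is imported from [14, Proposition 4.5]. That estimate rests in turn on the nondegeneracy theory of the planar vortex (see [5, 15]).

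### What is new

We also reduce to finite dimensions, but we replace the three technical parts of the argument.

1. **Linear theory.** Outside tubes of radius 2 around the rings, the Hessian density is positive up to a divergence and a small error. Inside, we discard the term coupling the real and imaginary parts, and what remains is an elementary scalar form. We need no nondegeneracy theorem for the vortex, no blow-up argument and no weighted Schauder estimate.
2. **Nonlinear theory.** We write $u=e^{i\alpha}(U+v)$, where $\alpha$ is a mollified phase. Every nonlinear term then lies in $L^{6/5}(\mathbb R^3)$ by Hölder's inequality, and the contraction runs in the energy space.
3. **The ring.** One explicit identity replaces the elliptic integrals.

Some ingredients have precedents. A harmonic ring phase is used in [12, 1, 6]. The splitting of a finite-energy map into a phase and an $H^1$ function is due to Gérard [9]; see also [10]. The barrier in Lemma 1 is recorded in [8]. Dividing the perturbation by the vortex is classical [5, 7]. A penalised form whose inner and outer boundary fluxes cancel appears in [6], for the time-dependent problem.

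None of these results is assumed. We use only textbook analysis and the basic properties of the vortex profile stated in §2.

### Conventions

All functions on $\mathbb R^3$ are axisymmetric, and $\partial_1,\partial_2$ refer to $x$. Thus $dy=2\pi x_1\,dx$ and $\Delta=\Delta_x+x_1^{-1}\partial_1$. Integrals and norms are taken in $\mathbb R^3$, except those on the planar disc $D$ and those written with $dx$.

We put $\mathbf e=(0,1)$, $\langle a,b\rangle=\operatorname{Re}(a\bar b)$ and $(f,g)=\int\langle f,g\rangle\,dy$. We fix a smooth cut-off $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Constants in $C$ and $O(\cdot)$ are independent of $\varepsilon$ and of the positions of the rings. Most estimates can afford to lose logarithms, so we write
$$A\lesssim B\quad\text{for}\quad A\le CL^{C}B .$$
For example, $c\lesssim\varepsilon$.

## 2. The planar vortex

Let $S$ be the degree-one profile:
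$$S''+S'/r-S/r^2+(1-S^2)S=0,\qquad S(0)=0,\quad S(\infty)=1 .$$
It is classical [3, 11] that $S'>0$ on $[0,\infty)$, that $Se^{\pm i\theta}$ is smooth on $\mathbb R^2$, and that $1-S=O(r^{-2})$ and $S'=O(r^{-3})$ at infinity. The equation then gives $S''=O(r^{-2})$.

Let $D\subset\mathbb R^2$ be the disc $\{r<2\}$ and let $\beta=S'(2)/S(2)$. For $\xi\in H^1(D;\mathbb C)$ let $\lambda(\xi)\in\mathbb C$ be the mean of $\xi$ over $\partial D$, and put
$$Q(\xi)=\int_D\big(|\nabla\xi|^2-(1-S^2)|\xi|^2\big)-\beta\int_{\partial D}|\xi|^2 .$$

**Lemma 1.** *We have $S(2)^2>\frac12$. There are constants $C,K>0$ such that*
$$Q(\xi)\ge\tfrac1{17}\|\xi\|_{H^1(D)}^2-C\int_{\partial D}|\xi|^2, \tag{3}$$
$$Q(\xi)+K|\lambda(\xi)|^2\ge0. \tag{4}$$

*Proof.* Put $S_0=r/\sqrt{r^2+4}$ and $t=S_0/S$. Then $t$ is continuous on $[0,\infty)$ and tends to $1$ at infinity. Differentiation gives
$$(rS^2t')'=rSS_0\Big(S_0^2-S^2+\frac{3r^2}{(r^2+4)^2}\Big),$$
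which is positive wherever $r>0$ and $t\ge1$.

Suppose $t(2)\ge1$. Then $t$ attains its maximum, and the displayed identity rules out a maximum point $r>0$. So the maximum is at $0$, and $t(0)>1$. But then $rS^2t'$, which vanishes at $0$, is positive for small $r$. This is a contradiction. Hence $S(2)^2>S_0(2)^2=\frac12$.

For the inequalities we may take $\xi$ smooth on $\bar D$. Integration by parts gives
$$\int_D\Big(|\partial_r\xi|^2+\frac{\Delta_xw}{w}|\xi|^2\Big)-\frac{w'(2)}{w(2)}\int_{\partial D}|\xi|^2=\int_Dw^2\Big|\partial_r\frac\xi w\Big|^2\ge0. \tag{5}$$
This holds for every smooth radial $w>0$ on $\bar D$. It also holds for $w=S$ if $\xi(0)=0$.

Take $w=\cos(3r/4)$, which is positive because $3/2<\pi/2$. We have
$$-\frac{\Delta_xw}w=\frac9{16}+\frac3{4r}\tan\frac{3r}4\ge\frac98.$$
So (5) gives $\int_D|\nabla\xi|^2\ge\frac98\int_D|\xi|^2-C\int_{\partial D}|\xi|^2$. Applying this to the fraction $\frac{16}{17}$ of the gradient term in $Q$ proves (3).

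Now write $\xi=\xi_0+\xi_1$, where $\xi_0(r)$ is the angular mean. Then $Q(\xi)=Q(\xi_0)+Q(\xi_1)$. By (3), $Q(\xi_0)\ge-4\pi C|\lambda(\xi)|^2$.

On each circle, Wirtinger's inequality gives $\int|\partial_\theta\xi_1|^2\,d\theta\ge\int|\xi_1|^2\,d\theta$. Since $\Delta_xS/S=r^{-2}-(1-S^2)$, formula (5) with $w=S$ yields $Q(\xi_1)\ge0$. This proves (4). ∎

## 3. The approximate solution

### Parameters

Define the involution $j\mapsto j^*$ by $q^0_{j^*}=\overline{q^0_j}$. It preserves $\tau_j$. The real vector space
$$\Sigma=\{q\in\mathbb C^N:\ q_{j^*}=\bar q_j\ \text{for all }j\}$$
has dimension $N$. So does the affine space of pairs $(q,s)\in\Sigma\times\mathbb R$ with $\sum q_j=\sum q_j^0$. On this affine space, near $(q^0,m-n)$, define the $\Sigma$-valued map
$$G_j(q,s)=F_j(q)+\tfrac12(N-\tau_js).$$
By (2), $G(q^0,m-n)=0$.

The differential of $G$ at this point is injective. Indeed, suppose $dF_j(q^0)\dot q=\tau_j\dot s/2$ for all $j$. Since $\sum\tau_jF_j\equiv0$, we get $\dot s=0$. Then $\dot q$ is a multiple of $(1,\dots,1)$ with sum zero, so $\dot q=0$.

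Hence $G$ maps a compact neighbourhood $\mathcal P$ of $(q^0,m-n)$ diffeomorphically onto a closed ball about $0$ in $\Sigma$. We take $\mathcal P$ so small that $s>0$ and the $q_j$ are distinct on it.

For $(q,s)\in\mathcal P$ put
$$R=\frac N{s\varepsilon},\qquad p_j=R+\frac Nc\,q_j,\qquad R_j=\operatorname{Re}p_j=R\,\big(1+O(1/L)\big).$$
Let $(r_j,\theta_j)$ be polar coordinates about $p_j$ in the $x$-plane. Set
$$V_j=S(r_j)e^{i\tau_j\theta_j},\qquad d=\min_jr_j,\qquad T_j=\{r_j<2\},\qquad\Omega=\{d>2\},\qquad\ell=\varepsilon^{-1}L^{-2}.$$
We regard $T_j$ and $\Omega$ as subsets of $\mathbb R^3$. The distances $|p_j-p_k|$ are comparable to $1/c=L\ell$. So the tubes $\{r_j\le2\ell\}$ are disjoint, and $x_1$ is comparable to $1/\varepsilon$ in them.

### The phase

**Lemma 2.** *Let $(r,\theta)$ be polar coordinates about $x=1$. Off the circle $\{x=1\}$ in $\mathbb R^3$ there is a harmonic function $\Phi$, defined modulo $2\pi$ and odd in $x_2$, such that $\Phi=O(|y|^{-2})$ at infinity and*
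$$|\nabla\Phi|\le\frac C{r(1+r)},\qquad \nabla\Phi=\nabla\theta+\tfrac12(\ln r)\,\mathbf e+O(1)\quad\text{for }r\le\tfrac12 .$$

*Proof.* The function $f=|y|^2-1+2i\chi(|y|/2)\,y_3$ vanishes only on the circle. Put
$$\Phi_0=\arg f+\tfrac14(\operatorname{Im}f)\ln|f|.$$
Then $\Phi_0=0$ for $|y|\ge4$.

For $|y|<2$ we have $f=(x-1)(\bar x+1)$, so $\nabla\Phi_0$ has the stated expansion. There $\Delta\log f=2/f$ and $\partial_2\log f=2(x_2+i)/f$, whence
$$\Delta\Phi_0=\operatorname{Im}\frac2f+x_2\operatorname{Re}\frac1f+\operatorname{Re}\frac{2(x_2+i)}f=3x_2\operatorname{Re}\frac1f .$$
This is bounded, because $|f|\ge2|x_2|$.

Thus $\Delta\Phi_0$, computed off the circle, is bounded, odd and compactly supported. Its Newtonian potential $h=(4\pi|y|)^{-1}*\Delta\Phi_0$ is $C^1$ and odd, with $h=O(|y|^{-2})$ and $\nabla h=O(|y|^{-3})$. Take $\Phi=\Phi_0+h$. ∎

### The ansatz and its error

Define
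$$U=\rho e^{i\varphi},\qquad\rho=1-\sum_j\chi(r_j/\ell)\big(1-S(r_j)\big),\qquad\varphi=\sum_j\tau_j\Phi\Big(\frac{x-i\operatorname{Im}p_j}{R_j}\Big).$$
Then $\Delta\varphi=0$ off the rings, $U(\bar x)=\overline{U(x)}$, and $U-1\in L^3$.

For $r_j\le2\ell$ write $\varphi=\tau_j\theta_j+\sigma_j$. In this tube $r_k/R_k$ is comparable to $1/L$ for $k\ne j$. Also $(\ln R_j)/R_j=L/R+O(\varepsilon)$. Lemma 2 therefore gives
$$\nabla\sigma_j=\sum_{k\ne j}\tau_k\nabla\theta_k-\frac{\tau_jL}{2R}\,\mathbf e+O\big(\varepsilon\ln L+\varepsilon|\ln r_j|\big)=O\big(c+\varepsilon|\ln r_j|\big). \tag{6}$$
In particular $\sigma_j$ is single-valued and continuous. Put $\gamma_j=\sigma_j(p_j)$.

For $r_j<\ell$ we have $U=e^{i\sigma_j}V_j$ and $\Delta\sigma_j=-\tau_jx_1^{-1}\partial_1\theta_j$. Since $\Delta_xV_j+(1-|V_j|^2)V_j=0$, it follows that
$$\mathcal E(U)=e^{i\sigma_j}\Big[\,i(2\nabla\sigma_j+c\mathbf e)\cdot\nabla V_j+\frac{\partial_1\rho}{x_1\rho}V_j-\big(|\nabla\sigma_j|^2+c\,\partial_2\sigma_j\big)V_j\Big]. \tag{7}$$

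We introduce a potential $W$, two error terms and a majorant $\omega$:
$$W=\begin{cases}1-\rho^2&\text{in }\bigcup T_j,\\ |\nabla\varphi|^2-\Delta\rho/\rho&\text{in }\Omega,\end{cases}\qquad E_1=\Delta U+WU,\qquad E_2=1-\rho^2-W,$$
$$\omega=\frac1{\sqrt{d(1+d)}\,(1+\varepsilon d)} .$$

**Lemma 3.** *We have*
$$|\nabla U|\le C\min(1,\omega),\qquad 1-\rho^2+|W|\le C\omega^2,\qquad|E_1|\lesssim\varepsilon\omega^2,\qquad|E_2|\lesssim\varepsilon\omega. \tag{8}$$
*For $g\in\dot H^1:=\{g\in L^6:\nabla g\in L^2\}$,*
$$\|\omega\|_2\lesssim\varepsilon^{-1/2},\qquad\|\omega g\|_2\lesssim\|\nabla g\|_2. \tag{9}$$

*Proof.* By (6) and (7),
$$|\mathcal E(U)|\lesssim\varepsilon\omega\qquad\text{for }d<\ell. \tag{10}$$
In $T_j$ the function $\omega$ is bounded below, and $\nabla U$ is bounded by (6). Since the rings have codimension two, $\Delta U$ has no singular part on them. Also $E_2=0$ and $E_1=\mathcal E(U)-ic\,\partial_2U$ in $T_j$. This proves (8) there.

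In $\Omega$, Lemma 2 gives $|\nabla\varphi|\le C\omega$. We also have $|\nabla\rho|\le Cd^{-3}$ and $1-\rho+|\Delta\rho|\le Cd^{-2}$, while $\rho=1$ for $d\ge2\ell$. This gives the first two bounds.

The third follows from (6), because in $\Omega$
$$E_1=2ie^{i\varphi}\,\nabla\rho\cdot\nabla\varphi,$$
and $\nabla\rho\cdot\nabla\theta_j=0$ for $r_j\le2\ell$.

For $d\ge\ell$ we have $|E_2|\le C\omega^2\le C\omega/\ell\lesssim\varepsilon\omega$. For $2<r_j<\ell$, the equation for $S$ and (6) give
$$E_2=r_j^{-2}-|\nabla\varphi|^2+\frac{\partial_1\rho}{x_1\rho}=O(c/r_j).$$
This proves (8).

We turn to (9). On $\{d\ge R/4\}$ we have $\omega\le CR/(R+|y|)^2$. On this set, therefore, $\|\omega\|_2^2\le CR$ and $\|\omega\|_3\le C$. The Hölder and Sobolev inequalities give (9) there.

On $\{d\le R/4\}$ we have $\int\omega^2\le CR\int_0^R\frac{dr}{1+r}\le CRL$. Put $g_j=\chi(4r_j/R)\,g$. The gradient of this cut-off is bounded in $L^3$, so $\|\nabla g_j\|_2\le C\|\nabla g\|_2$. Along each ray from $p_j$, Cauchy–Schwarz gives $|g_j(r)|^2\le\ln(R/r)\int_0^R|g_j'(t)|^2\,t\,dt$. Hence
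$$\int_0^R\frac{|g_j|^2}{r(1+r)}\,r\,dr\le CL^2\int_0^R|g_j'|^2\,r\,dr .$$
Integrate in $\theta_j$, use that $x_1$ is comparable to $R$ on the support of $g_j$, and sum over $j$. ∎

## 4. Coercivity

Let $H$ be the real Hilbert space of axisymmetric $\xi\in\dot H^1(\mathbb R^3;\mathbb C)$ with $\operatorname{Re}\xi\in L^2$. Smooth compactly supported functions are dense in $H$. We use the norm
$$\|\xi\|^2=\int|\nabla\xi|^2+\langle U,\xi\rangle^2,$$
and write $\|\cdot\|_*$ for the dual norm. Since $U-1\in L^3$, for fixed $\varepsilon$ this norm is equivalent to $\|\nabla\xi\|_2+\|\operatorname{Re}\xi\|_2$, uniformly on $\mathcal P$. By (9) and the Sobolev and trace inequalities,
$$\|\xi\|_6+\|\omega\xi\|_2+\|\xi\|_{H^1(T_j)}+\|\xi\|_{L^2(\partial T_j)}\lesssim\|\xi\|. \tag{11}$$

Put $\lambda_j(\xi)=\lambda(\xi(p_j+\cdot))$ and define
$$\mathcal L\xi=\Delta\xi+W\xi-2\langle U,\xi\rangle U,\qquad P(\xi,\zeta)=2\pi K\sum_jR_j\langle\lambda_j(\xi),\lambda_j(\zeta)\rangle,$$
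$$B(\xi,\zeta)=-(\mathcal L\xi,\zeta)+P(\xi,\zeta).$$
By (8) and (11), $B$ is a bounded symmetric form on $H$.

**Proposition 4.** *For small $\varepsilon$, $\|\xi\|^2\lesssim B(\xi,\xi)$ for all $\xi\in H$.*

*Proof.* We may take $\xi\in C_c^\infty$. In $\Omega$ write $\xi=U\psi$ with $\psi=\psi_1+i\psi_2$. Expanding $|\nabla(U\psi)|^2$ and using $\Delta\varphi=0$, we get
$$\begin{aligned}|\nabla\xi|^2-W|\xi|^2+2\langle U,\xi\rangle^2={}&\rho^2\big(|\nabla\psi|^2+4\psi_1\nabla\varphi\cdot\nabla\psi_2+2\rho^2\psi_1^2\big)\\&+\operatorname{div}\big(\rho|\psi|^2\nabla\rho-2\rho^2\psi_1\psi_2\nabla\varphi\big)\\&+4\rho\,\psi_1\psi_2\,\nabla\rho\cdot\nabla\varphi .\end{aligned}$$

The first line is a quadratic form in $(\nabla\psi,\psi_1)$, positive definite when $2|\nabla\varphi|^2<\rho^2$. In $\Omega$ we have $|\nabla\varphi|\le\frac12+o(1)$, by (6) and Lemma 2. We also have $\rho^2\ge S(2)^2>\frac12$. So the first line is at least $\kappa(|\nabla\psi|^2+\psi_1^2)$ for a fixed $\kappa>0$.

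On $\partial T_j$ the normal derivative of $\varphi$ is $O(c)$. So the integral of the second line over $\Omega$ is $-\sum_j\int_{\partial T_j}(\beta+O(c))|\xi|^2$. To leading order this is the boundary term in $Q$.

The third line is bounded by $C|E_1||\xi|^2\lesssim\varepsilon\omega^2|\xi|^2$.

In $T_j$ we discard $2\langle U,\xi\rangle^2\ge0$ and use $x_1=R_j(1+O(\varepsilon))$. With (11), we obtain
$$B(\xi,\xi)\ge M-CL^C\varepsilon\|\xi\|^2,$$
where
$$M=\kappa\int_\Omega\big(|\nabla\psi|^2+\psi_1^2\big)+\sum_j2\pi R_j\Big(Q\big(\xi(p_j+\cdot)\big)+K|\lambda_j(\xi)|^2\Big).$$
By (4), every summand of $M$ is nonnegative. It remains to show $\|\xi\|^2\lesssim M$, since the error term is then absorbed.

Extend $\psi$ into the $T_j$ so that $\|\nabla\psi\|_{L^2(\mathbb R^3)}\le C\|\nabla\psi\|_{L^2(\Omega)}$. To do so, apply the $H^1$ extension operator of the planar annulus $2<r_j<3$ to $\psi$ minus its mean, and add the mean back.

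Now (9) gives $\int_\Omega\omega^2|\psi|^2\lesssim M$. Since $|\nabla U|\le C\omega$ and $\langle U,\xi\rangle=\rho^2\psi_1$,
$$\int_\Omega|\nabla\xi|^2+\omega^2|\xi|^2+\langle U,\xi\rangle^2\lesssim M .$$
The trace inequality on the same annuli gives $\int_{\partial T_j}|\xi|^2\lesssim M$. Then (3) gives $\|\xi\|^2_{H^1(T_j)}\lesssim M$. Hence $\|\xi\|^2\lesssim M$. ∎

## 5. Solving the equation up to $N$ complex numbers

Fix a radial mollifier $\eta\in C_c^\infty(\mathbb R^3)$ of integral one. To $\xi\in H$ associate
$$g=\langle iU,\xi\rangle,\qquad\alpha=\eta*g,\qquad v=\xi-i\alpha U,\qquad u=e^{i\alpha}(U+v).$$
The functions $\alpha$ and $v$ are linear in $\xi$. We claim that
$$\|\nabla\alpha\|_{H^1}+\|\alpha\|_{W^{1,\infty}}+\|\omega\alpha\|_2+\|v\|_{H^1}\lesssim\|\xi\|. \tag{12}$$
Indeed, $\|\nabla g\|_2\lesssim\|\xi\|$ by (8) and (11). The usual convolution estimates and (9) then bound the three norms of $\alpha$, as well as $\|g-\alpha\|_2$. The bound on $v$ follows from (8) and the identities
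$$v=(1-\rho^2)\xi+\langle U,\xi\rangle U+i(g-\alpha)U,\qquad\nabla v=\nabla\xi-iU\nabla\alpha-i\alpha\nabla U .$$

Direct expansion gives
$$e^{-i\alpha}\mathcal E(u)=\mathcal E(U)+\mathcal L\xi+\mathcal N(\xi), \tag{13}$$
where
$$\begin{aligned}\mathcal N(\xi)={}&E_2v-i\alpha E_1+ic\,\partial_2v-c(\partial_2\alpha)U\\&+2i\nabla\alpha\cdot\nabla v+\big(i\Delta\alpha-c\,\partial_2\alpha-2\langle U,v\rangle\big)v-\big(|\nabla\alpha|^2+|v|^2\big)(U+v).\end{aligned}$$

**Lemma 5.** *We have $\|\mathcal E(U)\|_*\lesssim\varepsilon^{1/2}$. For $\|\xi\|,\|\xi'\|\le1$,*
$$\|\mathcal N(\xi)-\mathcal N(\xi')\|_*\lesssim\big(\varepsilon+\|\xi\|+\|\xi'\|\big)\|\xi-\xi'\| .$$

*Proof.* We have $\mathcal E(U)=E_1+E_2U+ic\,\partial_2U$. In $\Omega$, $i\partial_2U=ie^{i\varphi}\partial_2\rho-(\partial_2\varphi)U$. In $T_j$, $|\partial_2U|\le C\omega^2$. So, pointwise,
$$|\langle\mathcal E(U),\zeta\rangle|\lesssim\varepsilon\omega\,\big(\omega|\zeta|+|\langle U,\zeta\rangle|\big).$$
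The first claim follows from (9) and (11).

The first line of $\mathcal N$ is linear in $\xi$. Pair it with $\zeta$ and move $\partial_2$ from $v$ onto $\zeta$. By (8), (11) and (12), the absolute value of the result is
$$\lesssim\varepsilon\big(\|v\|_2\|\omega\zeta\|_2+\|\omega\alpha\|_2\|\omega\zeta\|_2+\|v\|_2\|\nabla\zeta\|_2+\|\nabla\alpha\|_2\|\langle U,\zeta\rangle\|_2\big)\lesssim\varepsilon\|\xi\|\|\zeta\| .$$

Each term of the second line is, up to a bounded coefficient, a product of two or three factors linear in $\xi$. One factor is controlled in $L^2$. The others are $v$ or $\nabla\alpha$, which are controlled in $H^1\subset L^3\cap L^6$. Since
$$\tfrac56=\tfrac12+\tfrac13=\tfrac12+\tfrac16+\tfrac16,$$
these terms are bilinear or trilinear maps from $H$ to $L^{6/5}\subset H^*$, of norm $\lesssim1$. ∎

**Proposition 6.** *For small $\varepsilon$ and each $(q,s)\in\mathcal P$ there is a unique $\xi\in H$ with $\|\xi\|\le\varepsilon^{1/4}$ such that*
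$$\big(e^{-i\alpha}\mathcal E(u),\zeta\big)=P(\xi,\zeta)\qquad\text{for all axisymmetric }\zeta\in C_c^\infty. \tag{14}$$
*It satisfies $\|\xi\|\lesssim\varepsilon^{1/2}$. The numbers $\Lambda_j=e^{-i\gamma_j}\lambda_j(\xi)$ are continuous on $\mathcal P$, and $\Lambda_{j^*}=\overline{\Lambda_j}$.*

*Proof.* By (13) and density, (14) says that $B(\xi,\cdot)=\mathcal E(U)+\mathcal N(\xi)$ in $H^*$. By Proposition 4 and Lax–Milgram, $B:H\to H^*$ has an inverse of norm $\lesssim1$. By Lemma 5, the map $\xi\mapsto B^{-1}(\mathcal E(U)+\mathcal N(\xi))$ is a contraction of the ball $\|\xi\|\le\varepsilon^{1/4}$ into itself. Its fixed point satisfies $\|\xi\|\lesssim\varepsilon^{1/2}$.

Replacing $\xi(x)$ by $\overline{\xi(\bar x)}$ replaces $\alpha(x)$ by $-\alpha(\bar x)$ and $u(x)$ by $\overline{u(\bar x)}$. This preserves (14) and the norm, so uniqueness gives $\xi(\bar x)=\overline{\xi(x)}$. The symmetry of $U$ gives $e^{i\gamma_{j^*}}=e^{-i\gamma_j}$. Hence $\Lambda_{j^*}=\overline{\Lambda_j}$.

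For continuity, fix $\varepsilon$ and take a convergent sequence in $\mathcal P$. The functions $U$ converge locally uniformly with bounded gradients, and the $e^{i\gamma_j}$ converge. Along a subsequence, the solutions $\xi$ converge weakly in $H$. Then the $\lambda_j(\xi)$ converge, the $\alpha$ converge in $C^1_{\rm loc}$, and the $u$ converge weakly in $H^1_{\rm loc}$ and strongly in $L^3_{\rm loc}$. So (14) and the bound $\|\xi\|\le\varepsilon^{1/4}$ pass to the limit. By uniqueness, the limit is the solution for the limiting parameters. ∎

## 6. Proof of the theorem

If all the $\Lambda_j$ vanish, then $P(\xi,\cdot)=0$ and $u$ solves (1). We therefore compute them. Put $\mu=\frac12\big(S'(2)+\frac12S(2)\big)>0$ and
$$G_j^\varepsilon(q,s)=\frac{NK\mu}{2\pi c}\big(-\tau_j\operatorname{Re}\Lambda_j+i\operatorname{Im}\Lambda_j\big).$$
By Proposition 6, $G^\varepsilon$ is a continuous map from $\mathcal P$ to $\Sigma$.

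**Lemma 7.** *Uniformly on $\mathcal P$, $G^\varepsilon=G+O(L^{-1}\ln L)$.*

*Proof.* Fix $j$ and put $V=e^{i\gamma_j}V_j$. For $\nu=1,2$ we test (14) with
$$Z=\chi(\varepsilon^{1/3}r_j)\,\partial_\nu V .$$
By (13),
$$P(\xi,Z)=(\mathcal N(\xi),Z)+(\xi,\mathcal LZ)+(\mathcal E(U),Z). \tag{15}$$
On the support of $Z$ we have, using (6),
$$|Z|+|\nabla Z|\le C\omega,\qquad\varepsilon^{1/3}\le C\omega,\qquad|U-V|\le|\sigma_j-\gamma_j|\lesssim\varepsilon^{2/3}.$$

*The left side.* The means of $\partial_1V_j$ and $\partial_2V_j$ over $r_j=2$ are $\mu$ and $i\tau_j\mu$. Hence
$$P(\xi,Z)=2\pi R_jK\mu\cdot\begin{cases}\operatorname{Re}\Lambda_j,&\nu=1,\\ \tau_j\operatorname{Im}\Lambda_j,&\nu=2.\end{cases}$$

*The terms containing $\xi$.* We have $\|\mathcal N(\xi)\|_*\lesssim\varepsilon$ and $\|Z\|\lesssim\varepsilon^{-1/2}$. So $(\mathcal N(\xi),Z)=o(1)$.

The operator $\mathcal L_0=\Delta_x+1-|V|^2-2\langle V,\cdot\rangle V$ annihilates $\partial_\nu V$. Since $\nabla V=O(r_j^{-1})$ and $\nabla^2V=O(r_j^{-2})$, the function $\mathcal L_0Z$ is $O(\varepsilon)$. Thus $|\mathcal L_0Z|\le C\varepsilon^{1/3}\omega^2$. Moreover
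$$\mathcal LZ-\mathcal L_0Z=x_1^{-1}\partial_1Z-E_2Z-2\langle U,Z\rangle U+2\langle V,Z\rangle V,$$
which has modulus $\lesssim\varepsilon^{2/3}\omega+\varepsilon\omega^2$. Hence $|\mathcal LZ|\lesssim\varepsilon^{1/3}\omega^2$, and
$$|(\xi,\mathcal LZ)|\lesssim\varepsilon^{1/3}\|\omega\|_2\|\omega\xi\|_2\lesssim\varepsilon^{1/3}.$$

*The main term.* We use (7). By (10), replacing the prefactor $e^{i\sigma_j}$ by $e^{i\gamma_j}$ changes $(\mathcal E(U),Z)$ by an amount $\lesssim\varepsilon^{2/3}\cdot\varepsilon\|\omega\|_2^2\lesssim\varepsilon^{2/3}$. The second term in (7) contributes $O(1)$, because $S'=O(r^{-3})$. The third contributes $\lesssim\varepsilon^2\|Z\|_1\lesssim\varepsilon^{2/3}$.

For the first term, note that for $k\neq j$ the field $\nabla\theta_k$ varies by only $O(c^2\varepsilon^{-1/3})$ on the support of $Z$. So by (6),
$$2\nabla\sigma_j+c\mathbf e=b+O\big(\varepsilon\ln L+\varepsilon|\ln r_j|\big),\qquad b=(b_1,b_2):=2\sum_{k\ne j}\tau_k\nabla\theta_k(p_j)+\Big(c-\frac{\tau_jL}R\Big)\mathbf e .$$
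We have $\langle i\partial_\nu V_j,\partial_\nu V_j\rangle=0$ and
$$\langle i\partial_1V_j,\partial_2V_j\rangle=-\langle i\partial_2V_j,\partial_1V_j\rangle=J:=\tau_j\frac{SS'(r_j)}{r_j}.$$
Here $J=O((1+r_j)^{-4})$ and $\int_{\mathbb R^2}J\,dx=\pi\tau_j$. Since $x_1=R_j+O(r_j)$, we obtain
$$(\mathcal E(U),Z)=O(\ln L)+2\pi^2R_j\tau_j\cdot\begin{cases}-b_2,&\nu=1,\\ b_1,&\nu=2.\end{cases}$$

Dividing (15) by $2\pi^2R_j$ and combining the two values of $\nu$ gives
$$\frac{2c}N\,G^\varepsilon_j=b_2+ib_1+O(\varepsilon\ln L).$$
Finally, $\partial_2\theta_k+i\partial_1\theta_k=1/(x-p_k)$ and $L/R=cs/N$. Therefore
$$b_2+ib_1=2\sum_{k\ne j}\frac{\tau_k}{p_j-p_k}+c-\frac{\tau_jcs}N=\frac{2c}N\,G_j(q,s).\qquad∎$$

**Existence.** The map $\mathrm{id}-G^\varepsilon\circ G^{-1}$ is continuous on the ball $G(\mathcal P)\subset\Sigma$. By Lemma 7 it has size $O(L^{-1}\ln L)$, so it maps the ball into itself. Brouwer's theorem gives $(q,s)\in\mathcal P$ with $G^\varepsilon(q,s)=0$ and
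$$|q-q^0|+|s-(m-n)|=O(L^{-1}\ln L). \tag{16}$$
For these parameters every $\Lambda_j$ vanishes. By (14), and averaging of test functions over rotations about the axis, $u=e^{i\alpha}(U+v)$ is a weak solution of (1) in $\mathbb R^3$.

Its energy is finite. Indeed, by (8), (9) and (12), both $\nabla u$ and $1-|u|^2=1-\rho^2-2\langle U,v\rangle-|v|^2$ lie in $L^2$.

**Regularity and the limit at infinity.** By (8) and (12), $u$ is bounded in $H^1$ on unit balls, uniformly in the ball and in $\varepsilon$. Since $H^1\subset L^6$, equation (1) bounds $\Delta u$ in $L^2$ on these balls. Interior elliptic regularity then shows that $u$ is smooth, with a uniform $C^2$ bound.

The function $u-U$ is therefore uniformly Lipschitz, and
$$\|u-U\|_6\le\|\alpha\|_6+\|v\|_6\lesssim\varepsilon^{1/2}.$$
It follows that $u-U$ tends to $0$ at infinity, so $u\to1$ there. It also follows that $\|u-U\|_\infty\to0$ as $\varepsilon\to0$.

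**The zero set.** Since $|U|\ge S(2)$ on $\bar\Omega$, the solution has no zeros there.

On $\bar D$, the functions $e^{-i\gamma_j}u(p_j+\cdot)$ converge uniformly to $Se^{i\tau_j\theta}$. By the $C^2$ bound they converge in $C^1$. The limit has a single zero, which is nondegenerate and has degree $\tau_j$. So $u$ has exactly one zero $z_j$ in the disc $r_j<2$. It has degree $\tau_j$, and $z_j=p_j+o(1)$.

Since $p_j=R+Nq_j/c$ and $\varepsilon R=N/s$, estimate (16) gives the asserted positions. This proves the theorem. ∎
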